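# Strategy Complexity of Lim Sup Mean-Payoff Objectives in Countable Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory the maximizer needs in 2-player stochastic games on countable graphs when the payoff is the lim sup of the average reward. Suppose that he has a step counter and $m(t)$ public memory modes at time $t$, where $m$ is nondecreasing. Then $\varepsilon$-optimal strategies exist in all games and for all $\varepsilon>0$ if and only if $m(t)/\log\log t\to\infty$. This holds both for the expected mean payoff and for threshold objectives. The upper bound covers concurrent games, and the lower bound already holds in finitely branching turn-based games. If memory updates must be deterministic, then linearly many modes are needed. A step counter plus finite memory is insufficient even if the memory is private.

## 1 Introduction

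**Background.** Players Max and Min play a zero-sum stochastic game on a countable state space, and each step yields a reward in $[0,1]$. The *mean payoff* of a play is the lim sup of its average rewards. Max maximizes either its expectation or the probability that it reaches a given threshold. The Big Match [2, 3] shows that optimal strategies need not exist and that $\varepsilon$-optimal ones must remember something about the past. We ask how much Max has to remember if he knows the time.

This question has been studied extensively for finite games. In turn-based games no memory is needed [11]. In concurrent games, the strategies of Mertens and Neyman [15] use a number of memory modes that grows linearly with the time $t$. For absorbing games, Hansen, Ibsen-Jensen and Koucký [4] showed that arbitrarily slow growth suffices for the lim sup, but that a step counter plus finite memory with deterministic updates does not. Hansen, Ibsen-Jensen and Neyman showed that a step counter plus finite private memory suffices in absorbing games [5, 6], and that $O(\log t)$ public modes suffice in all finite games [7].

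Less is known for countable games. Without chance moves, a step counter alone suffices for lim sup mean-payoff thresholds in finitely branching turn-based games (Bose et al. [1]). Mayr and Munday [14] treat lim inf objectives in Markov decision processes. For the Büchi objective, Kiefer, Mayr, Shirmohammadi and Totzke [9] proved that a step counter plus one bit suffices in all countable concurrent games with finite Min action sets. (With infinite Min action sets, a step counter plus finite memory fails even for reachability [10].)

A mean-payoff threshold resembles a Büchi objective, since the average must be high infinitely often. The results of [1, 9] thus suggest that a step counter plus finite memory might suffice for it in countable stochastic games. To our knowledge this question was open, and no upper bound was known that improves on storing the total reward.

**Our contribution.** We answer the question in the negative and find the exact growth rate for public memory. Any nondecreasing number of modes that grows faster than $\log\log t$ suffices (Theorem 1), and no other does (Theorem 2). For the expected mean payoff and a fixed small $\varepsilon$, the answer is $\Theta(\log\log t)$. Randomized memory updates are essential (Theorem 3), and hiding the memory does not make finitely many modes sufficient (Theorem 4).

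The upper bound builds on the central idea of [9], in the form in which it is presented there for the Bad Match. The step counter divides time into phases, and one bit separates an active mode from a cautious mode, so that Max takes a risk only once per phase. For Büchi objectives, Max can see in the current state that his short-term goal has been reached. For averages he cannot, so we let a randomized counter estimate the total reward. Such counters go back to Morris [16], and sampling was used in stochastic games in [4, 7]. We obtain the phases from the stopping games of Maitra and Sudderth [12]. Unlike the strategies in [9], ours depend on the initial state.

The main difficulty in the lower bounds is that a game cannot check whether Max has counted correctly. If its states stored the total reward, Max could read it off. We instead couple every reward to a small chance of cancelling the current round, and every completed round to a small chance of losing outright. The latter is a leak of the kind used in [9]. Opposing a divergent series of gains to a convergent series of losses is also familiar from [8, 14]. Our analysis shows that these couplings force Max to count approximately with very high reliability. One step in it (Lemma 7) adapts an idea from Wang's lower bound for deterministic approximate counting [18]. Related bounds for randomized counting without a clock are due to Nelson and Yu [17].

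## 2 Preliminaries

**Stochastic games.** A *game* has a countable set $S$ of states. In state $s$, Max has a countable set $A(s)$ of actions and Min has a finite set $B(s)$, both nonempty. At time $t=0,1,\dots$, in state $s_t$, the players simultaneously choose actions $a_t$ and $b_t$. Max receives the reward $r_t=r(s_t,a_t,b_t)\in[0,1]$, and $s_{t+1}$ is drawn from a distribution $p(s_t,a_t,b_t)$. A game is *turn-based* if in every state some player has only one action. It is *finitely branching* if all action sets and the supports of all transitions are finite.

**Strategies.** A strategy maps each history of states and actions to a mixed action. By Kuhn's theorem, we may also let Min make and remember private random choices.

**Objectives and optimality.** Let
$$R_t=\sum_{u<t}r_u,\qquad \mathrm{MP}=\limsup_{t\to\infty}R_t/t .$$
The mean payoff $\mathrm{MP}$ does not change if a finite prefix of the play is removed. A *utility* is a nondecreasing right-continuous function $f:\mathbb R\to[0,1]$. The choice $f(x)=\min\{1,\max\{0,x\}\}$ gives the *expected mean payoff*, and the indicator of $[c,\infty)$ gives the *threshold objective* $\mathrm{MP}\ge c$. The *value* of $s$ is
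$$v(s)=\sup_\sigma\inf_\pi \mathbb E_{s,\sigma,\pi}\,f(\mathrm{MP}),$$
where $\sigma$ and $\pi$ range over the strategies of Max and Min. (The order of sup and inf does not matter [13], but we do not use this.) A Max strategy is *$\varepsilon$-optimal from $s$* if it guarantees $v(s)-\varepsilon$.

**Strategy classes.** Let $m:\mathbb N\to\{1,2,\dots\}$. An *$m$-Markov strategy* keeps a mode $\mu_t$ from a set of size at most $m(t)$, starting in a fixed mode. Its mixed action depends on $(t,s_t,\mu_t)$. The next mode is drawn from a distribution that depends on $(t,s_t,\mu_t,a_t,b_t,s_{t+1})$.

The strategy is *public* if Min is told $\mu_t$ before she chooses $b_t$. Its guarantee must then hold against Min strategies that use this information. Otherwise it is *private*. If the updates are deterministic, Min can compute the mode, so the strategy is public.

## 3 The Main Results

**Theorem 1.** *Let $s_0$ be a state of a game and let $\varepsilon>0$. In each of the following cases, Max has a public $m$-Markov strategy that is $\varepsilon$-optimal from $s_0$.*

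1. *The utility is arbitrary, and $m$ is any nondecreasing function with $m(t)/\ln\ln t\to\infty$.*
2. *The objective is the expected mean payoff, and $m$ is a suitable function with $m(t)\le C_0\,\varepsilon^{-2}\ln\ln t$ for all large $t$. Here $C_0$ is an absolute constant.*
3. *The utility is arbitrary, all rewards are in $\{0,1\}$, and $m(t)=2(t+1)$. In this case the updates are deterministic.*

*In turn-based games the strategy can be chosen to use only pure actions.*

We say that a game with an initial state *defeats* a class of Max strategies *by margin* $\delta>0$ if

- it is turn-based and finitely branching, with rewards in $\{0,1\}$;
- the objective $\mathrm{MP}\ge 1/2$ has value $1$; and
- against each strategy in the class, Min can ensure $\mathrm{MP}\le 1/2-\delta$ almost surely.

The strategies in the class then guarantee nothing for the threshold objective. For the expected mean payoff, they are not $\varepsilon$-optimal for any $\varepsilon<\delta$.

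**Theorem 2.** *Let $C\ge1$, and let $m$ be nondecreasing with $m(t)\le C\ln\ln t$ for infinitely many $t$. Some game defeats, by margin $10^{-6}/C$, all public strategies that use a step counter and at most $m(t)$ modes at all large times $t$.*

Thus, for nondecreasing $m$, public $m$-Markov strategies suffice for all games and all $\varepsilon$ exactly when $m(t)/\ln\ln t\to\infty$. For the expected mean payoff and a fixed small $\varepsilon$, the number of modes needed lies between constant multiples of $\varepsilon^{-1}\ln\ln t$ and $\varepsilon^{-2}\ln\ln t$.

**Theorem 3.** *Some game defeats, by margin $1/192$, all $m$-Markov strategies with deterministic updates and $m(t)\le t/96$ for all large $t$.*

**Theorem 4.** *Some game defeats, by margin $1/6400$, all private $m$-Markov strategies with bounded $m$.*

Table 1 summarizes the results. We prove Theorems 2 and 3 in Section 4, Theorem 1 in Section 5, and Theorem 4 in Section 6. The lower bounds use infinitely many states and say nothing about finite games.

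| Games | Memory | Modes at time $t$ |
|---|---|---|
| Countable turn-based, finitely branching, no chance | | $1$ [1] |
| Countable stochastic, rewards in $\{0,1\}$ | deterministic updates | $\Theta(t)$ (Theorems 1, 3) |
| Countable stochastic | public | $\Theta(\log\log t)$ (Theorems 1, 2) |
| Countable stochastic | private | unbounded, and $O(\log\log t)$ (Theorems 1, 4) |

*Table 1. Memory needed in addition to a step counter. The first row concerns threshold objectives. The other rows concern the expected mean payoff with a fixed small $\varepsilon$, and hold for both turn-based and concurrent games.*

## 4 Lower Bounds

### 4.1 The game

The game proceeds in rounds. In each round Min chooses $N$ bits, and Max tries to add just enough ones to bring the total to $N$. Every one, whoever chooses it, may cancel the round. If Max adds too many, rounds are completed too rarely. If he adds too few, he pays for completed rounds that do not help him.

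The parameters are a number $\gamma\in(0,1/4]$ and, for each round $i\ge1$, positive integers $N_i,D_i$ and a number $\theta_i\in(0,1)$. With $\rho_i=\theta_i^{N_i}$, we require
$$16N_iD_i\le\gamma N_{i+1}D_{i+1}\ \text{ for all } i,\qquad \sum_i\rho_i=\infty,\qquad \sum_i\rho_i^{1+\gamma}<\infty. \tag{1}$$
Round $i$ occupies the times $t_{i-1}\le t<t_i$, where $t_0=0$ and $t_i=8N_iD_i$. We drop the index $i$ when the round is fixed. Note that $t_{i-1}\le\gamma ND/2$. A round has four parts.

1. Until time $2ND$ the reward is $0$.
2. For $n=0,\dots,N-1$, the play is in state $q_n$ at time $(2N+n)D$. Min chooses $w_n\in\{0,1\}$, and this step has reward $w_n$. With probability $1-\theta^{w_n}$ the round is *cancelled*. Otherwise $D-1$ further steps with reward $w_n$ lead to $q_{n+1}$.
3. In state $q_N$, at time $3ND$, Max chooses $y\in\{0,\dots,N\}\cup\{\infty\}$, and this step has reward $0$. With probability $1-\theta^y$ the round is cancelled, where $\theta^\infty=0$. Otherwise it is *completed*.
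4. A completed round leads with probability $\rho^\gamma$ to a sink $\bot$ with reward $0$. Otherwise the last $(3N+y)D$ steps of the round have reward $1$, and the other remaining steps have reward $0$.

After a cancellation, the rest of the round has reward $0$. All branches except $\bot$ merge at time $t_i$, and there are no other choices. Each round has its own states $q_0,\dots,q_N$, and $q_n$ does not depend on $w_0,\dots,w_{n-1}$.

Write $|w|=\sum_n w_n$. A round is a *hit* if it is completed and $|w|+y\ge(1-\gamma)N$.

**Lemma 5.** *The objective $\mathrm{MP}\ge1/2$ has value $1$.*

*Proof.* Let Max choose $y=\infty$ before round $i_0$, and $y=N-|w|$ from then on. Whatever Min does, each round $i\ge i_0$ that is started is completed with conditional probability $\theta^{|w|}\theta^{N-|w|}=\rho_i$. So $\bot$ is reached with probability at most $\sum_{i\ge i_0}\rho_i^{1+\gamma}$, which tends to $0$ as $i_0\to\infty$.

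By (1) and the conditional Borel–Cantelli lemma, almost every play that avoids $\bot$ completes infinitely many rounds. At the end of each of them, $R_{t_i}\ge4ND=t_i/2$. ∎

**Lemma 6.** *Suppose that under some pair of strategies, for all large $i$,*
$$\mathbb P(\text{round } i\text{ is a hit})\le\mathbb P(\bot\text{ is entered in round } i)+2\rho_i^{1+\gamma}. \tag{2}$$
*Then $\mathrm{MP}\le 1/2-\gamma/16$ almost surely.*

*Proof.* The right-hand sides of (2) have a finite sum, so almost surely there are only finitely many hits. Plays that reach $\bot$ have $\mathrm{MP}=0$. On any other play, consider a round that is not a hit. The earlier rounds contribute at most $\gamma ND/2$ to the total reward.

From time $2ND$ until the final block of ones begins (or until the end of the round, if it is cancelled), we have
$$R_t\le\gamma ND/2+\min\{t-2ND,\;ND\}.$$
Hence $R_t/t\le(1+\gamma/2)/3\le3/8$ there. During the final block the average does not decrease, and it ends at no more than
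$$\frac{\gamma/2+(1-\gamma)+3}{8}=\frac12-\frac\gamma{16}.$$
During part 1 of the next round the average does not increase. Thus $R_t/t\le1/2-\gamma/16$ for all large $t$. ∎

### 4.2 Analysis of one round

Fix a Max strategy, and a round in which it has at most $K$ modes at each of $q_0,\dots,q_N$. Write $\theta=e^{-\kappa}$. In this subsection $\mu_n$ denotes the mode at $q_n$, and all probabilities are conditional on reaching $q_0$ in a given mode $\mu_0$.

Let $P_n(\mu,b,\mu')$ be the probability that $\mu_{n+1}=\mu'$, given that $\mu_n=\mu$, that $w_n=b$, and that the round is not cancelled at $q_n$. Let $\beta_N(\mu)$ be the expectation of $\theta^y$ when Max is at $q_N$ in mode $\mu$. For $n<N$, let
$$\beta_n(\mu)=\max_{b\in\{0,1\}}\ \theta^b\sum_{\mu'}P_n(\mu,b,\mu')\,\beta_{n+1}(\mu'). \tag{3}$$
So $\beta_n(\mu)$ is the largest probability of completion that Min can obtain if she sees the modes.

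If $\beta_n(\mu)>0$, we call $\kappa^{-1}\ln\beta_n(\mu)$ the *level* of $\mu$ at $q_n$. Let $X_n$ be the set of levels at $q_n$, so that $|X_n|\le K$. A *track* is a sequence $x_0,\dots,x_N$ with $x_n\in X_n$. Its *error* against a word $w$ is
$$\sum_{n<N}|e_n|,\qquad\text{where } e_n=x_{n+1}-x_n-w_n .$$
For the strategy of Lemma 5, the level is the number of ones so far minus $N$, and the error is $0$.

A *rule* chooses each $w_n$ as a function of $\mu_0,\dots,\mu_n$. It *forces error $E$* if every mode sequence with all $\beta_n(\mu_n)>0$ yields a track with error at least $E$ against the word that the rule produces.

**Lemma 7.** *If $K\le N/32$, then some rule forces error $N/4$.*

*Proof.* Min steers the level towards a line that the sets $X_n$ mostly avoid. For $\xi\in\mathbb R$, call an index $n<N$ *close* if some point of $X_n$ is at distance less than $1/2$ from $\xi+n/2$. If $\xi$ is uniform in $[x_0-N/8,\,x_0+N/8]$, then each index is close with probability at most $4K/N$. So Min can fix $\xi$ in this interval with at most $4K\le N/8$ close indices.

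Let $d_n=x_n-\xi-n/2$. Min plays $w_n=1$ if $d_n<0$, and $w_n=0$ otherwise. We have $d_{n+1}=d_n+(w_n-1/2)+e_n$. If $n$ is not close, then $|d_n|\ge1/2$, and so
$$|d_{n+1}|\le|d_n|-1/2+|e_n|.$$
If $n$ is close, the same inequality holds with $+1/2$ in place of $-1/2$. Summing gives
$$0\le|d_N|\le N/8-N/2+N/8+\sum_n|e_n|. \qquad ∎$$

Given a rule, let $\mathbb E'$ denote expectation for the process $(\mu_0,w_0,\dots,\mu_N,y)$ generated by the rule, the kernels $P_n$ and Max's choice at $q_N$, without any cancellation. Then
$$\mathbb P(\text{hit})=\mathbb E'\big[\theta^{|w|+y}\,\mathbf 1_{|w|+y\ge(1-\gamma)N}\big]\le\rho^{1-\gamma}. \tag{4}$$
By averaging, the bound in (4) also holds if Min randomizes.

Let $Y_n=\theta^{w_n}\beta_{n+1}(\mu_{n+1})/\beta_n(\mu_n)$, with $Y_n=0$ if the denominator is $0$. By (3), once $\beta_n(\mu_n)$ is $0$ it stays $0$ almost surely. Therefore
$$\mathbb E'[Y_n\mid\mu_0,\dots,\mu_n]\le1,\qquad \theta^{|w|}\beta_N(\mu_N)=\beta_0(\mu_0)\prod_{n<N}Y_n . \tag{5}$$
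If all $\beta_n(\mu_n)$ are positive, then $Y_n=e^{\kappa e_n}$. The next lemma shows that errors in either direction reduce the probability of a hit.

**Lemma 8.** *If a rule forces error $\lambda N$, then under this rule*
$$\mathbb P(\text{hit})\le\rho^{(1-\gamma)/2}\,\beta_0(\mu_0)^{1/2}\,\cosh(\kappa\lambda/2)^{-N}.$$

*Proof.* On the event in (4) we have $\theta^{|w|+y}\le\rho^{(1-\gamma)/2}\,\theta^{(|w|+y)/2}$. Jensen's inequality for the choice of $y$, together with (5), gives
$$\mathbb P(\text{hit})\le\rho^{(1-\gamma)/2}\,\beta_0(\mu_0)^{1/2}\;\mathbb E'\prod_n\sqrt{Y_n}.$$
If all $Y_n$ are positive, then $(1+Y_n)/2=\sqrt{Y_n}\,\cosh(\kappa e_n/2)$. The function $\ln\cosh$ is even, convex, and increasing on $[0,\infty)$. Since $\sum_n|e_n|\ge\lambda N$, it follows that
$$\prod_n\sqrt{Y_n}\le\cosh(\kappa\lambda/2)^{-N}\prod_n\frac{1+Y_n}2 .$$
This inequality is trivial if some $Y_n$ is $0$. By (5), the product on the right has expectation at most $1$. ∎

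### 4.3 Proofs of Theorems 2 and 3

In both proofs the memory is public, and the parameters will ensure $K\le N/32$ in all but finitely many rounds. In each such round Min looks at $\mu_0$ and plays as follows.

- **Case A:** $\beta_0(\mu_0)\ge\rho^{1-2\gamma}$. She chooses bits that attain the maxima in (3). Then $\bot$ is entered with probability $\rho^\gamma\beta_0(\mu_0)\ge\rho^{1-\gamma}$. By (4), this is at least the probability of a hit.
- **Case B:** $\beta_0(\mu_0)<\rho^{1-2\gamma}$. She uses the rule of Lemma 7.

If a hit has probability at most $\rho^{1+\gamma}$ in Case B, then averaging over $\mu_0$ gives (2). By Lemmas 5 and 6, the game then defeats the strategy by margin $\gamma/16$.

*Proof of Theorem 2.* Let
$$\kappa=\frac1{64C},\qquad\theta_i=\theta=e^{-\kappa},\qquad\gamma=\frac{2}{5\kappa}\ln\cosh\frac\kappa8,\qquad H=\lceil16/\gamma\rceil,\qquad D_i=H^i .$$
Since $z^2/4\le\ln\cosh z\le z^2/2$ for $|z|\le1$, we have $\kappa/640\le\gamma\le\kappa/320$. In particular $\gamma\le 1/4$ and $\gamma/16\ge10^{-6}/C$.

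We define the numbers $N_i$ in stages. Suppose that $i_0$ rounds have been defined. Choose a large $t^*$ with $m(t^*)\le C\ln\ln t^*$, and let $N=\lceil32C\ln\ln t^*\rceil$. The next stage consists of $\lceil\theta^{-N}\rceil$ rounds with $N_i=N$.

We have $\theta^{-N}\le e^\kappa\sqrt{\ln t^*}$. So for large enough $t^*$, the number $N$ exceeds all earlier $N_i$, and the stage ends at time
$$8N\,H^{\,i_0+\lceil\theta^{-N}\rceil}\le t^*.$$
As $m$ is nondecreasing, $m(t)\le N/32$ throughout the stage.

The first condition in (1) holds by the choice of $H$. Each stage contributes at least $1$ to $\sum_i\rho_i$ and at most $2\theta^{\gamma N}$ to $\sum_i\rho_i^{1+\gamma}$. The values of $N$ in different stages are distinct, so the other two conditions hold as well.

By the choice of $\gamma$, we have $\cosh(\kappa/8)^{-N}=\rho^{5\gamma/2}$. In Case B, Lemma 8 with $\lambda=1/4$ therefore gives
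$$\mathbb P(\text{hit})\le\rho^{(1-\gamma)/2}\,\rho^{(1-2\gamma)/2}\,\rho^{5\gamma/2}=\rho^{1+\gamma}. \qquad ∎$$

*Proof of Theorem 3.* Let $\gamma=1/12$, $N_i=192^i$ and $D_i=1$, and choose $\theta_i$ so that $\rho_i=1/(i+1)$. Then (1) holds. The states $q_n$ occur at times at most $3N$, so $K\le N/32$ in all late rounds.

In Case B, the rule and the deterministic updates produce a single sequence of modes. By (5), every $Y_n$ is at most $1$. So either some $Y_n$ is $0$, or all $e_n$ are nonpositive and
$$\prod_nY_n=e^{-\kappa\sum_n|e_n|}\le\rho^{1/4}.$$
By (5), the round is completed with probability at most $\rho^{1-2\gamma+1/4}=\rho^{1+\gamma}$. ∎

## 5 Mean-Payoff Games

We now prove Theorem 1. Fix a game and a utility $f$. Max's memory will consist of one bit and a counter that estimates the average reward.

### 5.1 Key technical lemmas

A *counter* consists of a start time $n_1\ge1$, finite sets $\mathcal C_t$ for $t\ge n_1$, numbers $\mathrm{est}(t,c)$ for $c\in \mathcal C_t$, and a randomized update that draws $c_{t+1}\in \mathcal C_{t+1}$ given $(t,c_t,r_t)$. It is *$\eta$-accurate* if, almost surely,
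$$\limsup_{t\to\infty}\big|\mathrm{est}(t,c_t)-R_t/t\big|\le\eta .$$
This must hold when the counter is started at any time $t\ge n_1$ with any value in $\mathcal C_t$, and however the players choose their actions, even if they see the counter. Rewards before the start do not affect the condition.

For rewards in $\{0,1\}$, the *exact counter* has $n_1=1$, $\mathcal C_t=\{0,\dots,t\}$, $c_{t+1}=c_t+r_t$ and $\mathrm{est}(t,c)=c/t$. It is $0$-accurate.

The *sampling counter* is given by integers $L_j$ with $1\le L_j\le2^j$, for $j\ge j_0$. Let $n_1=2^{j_0}$ and $g_j=2^j/L_j$. For $2^j\le t<2^{j+1}$, put
$$\mathcal C_t=\{0,\dots,2L_j\},\qquad\mathrm{est}(t,c)=g_jc/t .$$
To update, draw a bit $I_t$ that is $1$ with probability $r_t/g_j$, and let $c'=\min\{c_t+I_t,\,2L_j\}$. Set $c_{t+1}=c'$, unless $t+1=2^{j+1}$, in which case set $c_{t+1}=\lfloor g_jc'/g_{j+1}\rfloor$.

**Lemma 9.** *Let $\gamma\in(0,1]$. If $\sum_j\exp(-\gamma^2L_j/4)<\infty$, then the sampling counter is $2\gamma$-accurate. In particular, it is $0$-accurate if $L_j/\ln j\to\infty$.*

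*Proof.* Take $j$ so large that the counter is running at time $2^j$. For $2^j\le t\le2^{j+1}$, let
$$M_t=\sum_{2^j\le u<t}(I_u-p_u),\qquad\text{where } p_u=r_u/g_j .$$
These $p_u$ sum to at most $L_j$. For $|\lambda|\le1$, the conditional expectation of $e^{\lambda(I_u-p_u)}$ given the past and $r_u$ is at most $e^{\lambda^2p_u}$. So $\exp(\lambda M_t-\lambda^2\sum_{2^j\le u<t}p_u)$ is a supermartingale. The maximal inequality with $\lambda=\pm\gamma/2$ gives
$$\mathbb P\big(\max_t|M_t|\ge\gamma L_j\big)\le2\exp(-\gamma^2L_j/4).$$
By the Borel–Cantelli lemma, almost surely $\max_t|g_jM_t|<\gamma2^j$ for all large $j$.

Let $\hat R_t=t\cdot\mathrm{est}(t,c_t)$ and $\Delta_j=|\hat R_{2^j}-R_{2^j}|$. For $2^j\le t<2^{j+1}$, and also for $t=2^{j+1}$ before rounding,
$$\hat R_t=\min\big\{\hat R_{2^j}+(R_t-R_{2^j})+g_jM_t,\ \ 2^{j+1}\big\}.$$
Since $R_t\le2^{j+1}$, taking the minimum does not increase the distance to $R_t$. Hence, for large $j$,
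$$|\hat R_t-R_t|\le\Delta_j+\gamma2^j,\qquad\Delta_{j+1}\le\Delta_j+\gamma2^j+g_{j+1}.$$
The hypothesis implies $L_j\to\infty$, so $g_{j+1}=o(2^j)$. The second inequality now gives $\limsup_j\Delta_j/2^j\le\gamma$, and the first gives $2\gamma$-accuracy.

If $L_j/\ln j\to\infty$, then the hypothesis holds for $\gamma=1,\frac12,\frac13,\dots$ ∎

Fix an $\eta$-accurate counter. A *position* is a triple $z=(t,s,c)$ with $t\ge n_1$ and $c\in \mathcal C_t$. We write $v(z)=v(s)$ and $\mathrm{est}(z)=\mathrm{est}(t,c)$.

Let $U$ be a bounded function on positions. For a mixed Max action $\alpha$ and a Min action $b$, let $P_{\alpha,b}U(z)$ be the expectation of $U$ at the next position. Put
$$\Phi U(z)=\sup_\alpha\min_bP_{\alpha,b}U(z).$$
For each $k\ge1$ define
$$u^k(z)=\min\{v(z),\ f(\mathrm{est}(z)+\eta+1/k)\},$$
$$U^k_0=u^k,\qquad U^k_{d+1}=\max\{u^k,\ \Phi U^k_d\}.$$
Thus $U^k_d$ is what Max can guarantee if he must stop within $d$ steps and is then paid $u^k$. The functions $U^k_d$ are nondecreasing in $d$. Let $U^k$ be their limit.

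The following lemma adapts the treatment of lim sup games in [12, Chapter 7] to a noisy estimate.

**Lemma 10.** *We have $v\le\Phi v$, and $v\le U^k$ for every $k$.*

*Proof.* Let $\sigma$ be a Max strategy from $s$, and let $\delta>0$. After any history that ends in $s'$, Min has a reply that holds the continuation of $\sigma$ to $v(s')+\delta$. She can use such a reply after one step, and choose her first action to minimize the expectation of $v$ at the next state. Since $\sigma$ and $\delta$ are arbitrary, $v\le\Phi v$.

For the second claim we drop the index $k$ from $u^k$ and $U^k$. Since $B(s)$ is finite, monotone convergence gives, for every $\alpha$,
$$\min_bP_{\alpha,b}U=\lim_{d\to\infty}\min_bP_{\alpha,b}U_d\le U .$$

Fix a position $z_0=(t,s,c)$. Min plays against $\sigma$ from $s$ and runs her own copy of the counter, starting from $(t,c)$. This produces positions $z_0,z_1,\dots$ Let $\tau$ be the first $n$ with $v(z_n)\le U(z_n)$, possibly $\infty$.

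Before $\tau$, Min answers the mixed action $\alpha$ prescribed by $\sigma$ with an action $b$ such that $P_{\alpha,b}U(z_n)\le U(z_n)$. At $\tau$ she switches to a reply that holds the continuation of $\sigma$ to $v(z_\tau)+\delta$. Then $U(z_{\min\{n,\tau\}})$ is a bounded supermartingale. Its limit $W$ satisfies $\mathbb EW\le U(z_0)$.

If $\tau<\infty$, the conditional expectation of $f(\mathrm{MP})$ at time $\tau$ is at most $W+\delta$.

If $\tau=\infty$, then $u(z_n)\le U(z_n)<v(z_n)$ for all $n$. By the definition of $u$, this means that
$$f(\mathrm{est}(z_n)+\eta+1/k)\le U(z_n)\quad\text{for all } n.$$
By accuracy, almost surely $\mathrm{est}(z_n)+\eta+1/k\ge\mathrm{MP}$ for infinitely many $n$. Hence $f(\mathrm{MP})\le W$.

Altogether $\mathbb Ef(\mathrm{MP})\le U(z_0)+\delta$. As $\sigma$ and $\delta$ were arbitrary, $v(s)\le U(z_0)$. ∎

### 5.2 Proof of Theorem 1

**Proposition 11.** *Fix an $\eta$-accurate counter, a state $s_0$ and $\varepsilon>0$. Max has a public strategy that uses a step counter, one mode before time $n_1$, and $2|\mathcal C_t|$ modes at each time $t\ge n_1$, and that guarantees*
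$$\mathbb E\,f(\mathrm{MP}+2\eta)\ge v(s_0)-\varepsilon .$$
*Only the update of the counter is randomized among its memory updates. In turn-based games its actions are pure.*

*Proof.* Let $\varepsilon_t=\varepsilon2^{-t-3}$ and $\delta_k=\varepsilon2^{-k-1}$. Since $v\le\Phi v$, Max has for each time $t$ and state $s$ a *cautious* mixed action. This is one that makes the expectation of $v$ at the next state at least $v(s)-\varepsilon_t$ against every Min action. He plays cautiously before time $n_1$, and then starts the counter with a fixed value. Write $z_t$ for the position at time $t$.

*The phases.* We define phases $[n_k,n_{k+1})$ inductively, together with the strategy. Suppose that the strategy has been defined before time $n_k$. We claim that some finite set $F_k$ of positions satisfies
$$\mathbb P(z_{n_k}\notin F_k)\le\delta_k/2\quad\text{for all Min strategies.}$$
This follows by induction on time. From a finite set of state–mode pairs, the finitely many Min actions give only finitely many distributions of the next pair. A finite set carries all but an arbitrarily small part of each of them.

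By Lemma 10, we can choose $d_k$ such that $U^k_{d_k}\ge v-\delta_k/2$ on $F_k$. Then, for all Min strategies,
$$\mathbb E\,U^k_{d_k}(z_{n_k})\ge\mathbb E\,v(s_{n_k})-\delta_k. \tag{6}$$
Let $n_{k+1}=n_k+d_k+1$.

*The strategy in phase $k$.* The bit is set to *active* at time $n_k$. At a time $t$ in the phase, let $d=n_k+d_k-t$.

- Suppose that the bit is active and $U^k_d(z_t)>u^k(z_t)$. Then $d\ge1$ and $U^k_d(z_t)=\Phi U^k_{d-1}(z_t)$. Max plays some $\alpha$ with $\min_bP_{\alpha,b}U^k_{d-1}(z_t)\ge U^k_d(z_t)-\varepsilon_t$, and the bit stays active.
- Otherwise Max plays cautiously, and the bit is *passive* for the rest of the phase.

In a turn-based game, all these mixed actions can be chosen pure.

*The guarantee.* Fix a Min strategy, which may see the modes. Let $T_k$ be the first time in phase $k$ at which the second case applies. Then $T_k\le n_k+d_k$, and at this time $U^k_d(z_{T_k})=u^k(z_{T_k})$. Put $E_k=\sum_{n_k\le t<n_{k+1}}\varepsilon_t$.

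Adding up the one-step inequalities before $T_k$ and using (6), we get
$$\mathbb E\,u^k(z_{T_k})\ge\mathbb E\,v(s_{n_k})-\delta_k-E_k .$$
Adding them up from $T_k$ on and using $v\ge u^k$, we get
$$\mathbb E\,v(s_{n_{k+1}})\ge\mathbb E\,u^k(z_{T_k})-E_k .$$
Moreover, $\mathbb E\,v(s_{n_1})\ge v(s_0)-\sum_{t<n_1}\varepsilon_t$. Since $\sum_k\delta_k+2\sum_t\varepsilon_t=\varepsilon$, it follows that
$$\mathbb E\,u^k(z_{T_k})\ge v(s_0)-\varepsilon\quad\text{for every } k.$$

By accuracy, almost surely
$$\limsup_k\,\big(\mathrm{est}(z_{T_k})+\eta+1/k\big)\le\mathrm{MP}+2\eta .$$
As $f$ is nondecreasing and right-continuous, $\limsup_ku^k(z_{T_k})\le f(\mathrm{MP}+2\eta)$. The reverse Fatou lemma now gives the claimed bound. ∎

*Proof of Theorem 1.* With the sampling counter, Proposition 11 uses $4L_j+2$ modes at the times $2^j\le t<2^{j+1}$.

For item 1, let $L_j=\min\{2^j,\lfloor(m(2^j)-2)/4\rfloor\}$, and take $j_0$ so large that $L_j\ge1$ for all $j\ge j_0$. Then $4L_j+2\le m(t)$ at these times, and $L_j/\ln j\to\infty$. By Lemma 9 we can take $\eta=0$.

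For item 2, we may assume $\varepsilon\le1$. Let $\gamma=\varepsilon/8$ and $L_j=\lceil8\gamma^{-2}\ln j\rceil$, and take $j_0\ge2$ so large that $L_j\le2^j$ for all $j\ge j_0$. Lemma 9 gives $\eta=\varepsilon/4$. Proposition 11, applied with $\varepsilon/2$, yields
$$\mathbb E\,\mathrm{MP}+\varepsilon/2\ge v(s_0)-\varepsilon/2 .$$
Since $j\le\log_2t$, the number of modes is as stated.

For item 3, use the exact counter. ∎

## 6 Strategy Complexity with Private Memory

The rule of Lemma 7 reacts to Max's mode. Against private memory, Min needs a single word that is bad for all tracks at once. For bounded memory she can find one by choosing a scale at which the levels have no structure.

**Lemma 12.** *For every $K$, the following holds for all large $N$. If $X_0,\dots,X_N$ are sets of at most $K$ reals each, then there is a word $w\in\{0,1\}^N$ against which every track has error at least $N/20$.*

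*Proof.* Choose a positive integer $T$ with $Ke^{-T/18}<1$. By Hoeffding's inequality, for any $K$ words in $\{0,1\}^T$ there is a word at Hamming distance at least $T/3$ from each of them. Let $Q=40T$ and $J=8(T+1)K^2$, and assume $N\ge4TQ^J$.

*Choosing a scale.* For $1\le j\le J$, call an index $n$ *$j$-bad* if two points of $X_n$ have their distance in $(Q^j/10,\,Q^{j+1}/10]$. These intervals are disjoint, so each $n$ is $j$-bad for at most $K^2$ values of $j$. Hence we can fix $j$ with at most $(N+1)/(8(T+1))$ indices that are $j$-bad. Put $G=Q^j$.

A *window* is an interval $[n,n+TG]\subseteq[0,N]$ with integer endpoints. Its *marks* are $n,n+G,\dots,n+TG$, and it is *good* if no mark is $j$-bad. There are more than $3N/4$ windows, and at most $(N+1)/8$ of them are not good. So at least $N/2$ windows are good.

Some residue class modulo $TG$ therefore contains the starting points of at least $N/(2TG)$ good windows. These windows overlap only in their endpoints. It suffices to choose $w$ on each of them so that every track has error at least $TG/10$ inside it.

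*One good window.* Let the marks be $k_0,\dots,k_T$. Call a track *tame* if its error inside the window is at most $TG$ against some word. Between $k_0$ and any other mark, a tame track changes by an amount in $[-TG,\,2TG]$. So two tame tracks that agree at $k_0$ differ by at most $3TG$ at each mark. As the window is good, they differ by at most $G/10$ at each mark.

For each point of $X_{k_0}$ that lies on a tame track, fix one such track $x^*$. Define $\zeta\in\{0,1\}^T$ by letting $\zeta_i$ be a bit nearest to $(x^*_{k_i}-x^*_{k_{i-1}})/G$. This gives at most $K$ words $\zeta$. Choose $\omega\in\{0,1\}^T$ at Hamming distance at least $T/3$ from all of them, and set $w_n=\omega_i$ for $k_{i-1}\le n<k_i$.

A track that is not tame has error greater than $TG$ in the window. For a tame track $x$, take the $x^*$ and $\zeta$ that belong to $x_{k_0}$. Whenever $\omega_i\ne\zeta_i$, the error of $x$ between $k_{i-1}$ and $k_i$ is at least
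$$|x_{k_i}-x_{k_{i-1}}-G\omega_i|\ \ge\ G/2-2G/10\ =\ 3G/10 .$$
This happens for at least $T/3$ values of $i$, so the error in the window is at least $TG/10$. ∎

*Proof of Theorem 4.* Use the game of Section 4.1 with
$$\kappa=100,\quad\theta_i=e^{-\kappa},\quad\gamma=\tfrac1{400},\quad N_i=\lceil\kappa^{-1}\ln(i+1)\rceil,\quad D_i=6400^i .$$
Then $e^{-\kappa}/(i+1)\le\rho_i\le1/(i+1)$, so (1) holds.

Fix a private strategy with at most $K$ modes at all times, and define $\beta_n$ and $X_n$ for each round as in Section 4.2. In all late rounds, Lemma 12 provides a word $w^*$. It depends only on the strategy and the round. Viewed as a rule, it forces error $N/20$.

In each such round Min plays independently of the past. With probability $\rho^{2\gamma}$ she uses a uniformly random word, and otherwise she uses $w^*$. We condition on the mode $\mu_0$, which she does not need to know.

The average of two nonnegative numbers is at least half their maximum. So, by (3) and backward induction, a uniformly random word completes the round with probability at least $2^{-N}\beta_0(\mu_0)$.

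If $\beta_0(\mu_0)\ge2^N\rho^{1-4\gamma}$, then $\bot$ is entered with probability at least
$$\rho^{\gamma}\,\rho^{2\gamma}\,\rho^{1-4\gamma}=\rho^{1-\gamma}.$$
By (4), this is at least the probability of a hit.

Otherwise we apply (4) to the random word, and Lemma 8 with $\lambda=1/20$ to $w^*$. This gives
$$\begin{aligned}
\mathbb P(\text{hit})&\le\rho^{2\gamma}\rho^{1-\gamma}+\rho^{(1-\gamma)/2}\,2^{N/2}\rho^{(1-4\gamma)/2}\cosh(5/2)^{-N}\\
&=\rho^{1+\gamma}\left(1+\Big(\frac{\sqrt2\,e^{7/8}}{\cosh(5/2)}\Big)^{N}\right)\ \le\ 2\rho^{1+\gamma},
\end{aligned}$$
because $\sqrt2\,e^{7/8}<4<\cosh(5/2)$.

Averaging over $\mu_0$ gives (2). Lemmas 5 and 6 complete the proof, with margin $\gamma/16=1/6400$. ∎

For private memory, Theorems 1 and 4 show that the number of modes must be unbounded and that the public bound suffices. We have not determined its exact growth rate.

## References

[1] S. Bose, R. Ibsen-Jensen, D. Purser, P. Totzke, P. Vandenhove. The power of counting steps in quantitative games. CONCUR 2024. arXiv:2406.17482.

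[2] D. Blackwell, T. S. Ferguson. The Big Match. *Annals of Mathematical Statistics* 39, 1968.

[3] D. Gillette. Stochastic games with zero stop probabilities. In *Contributions to the Theory of Games III*, 1957.

[4] K. A. Hansen, R. Ibsen-Jensen, M. Koucký. The Big Match in small space. 2016. arXiv:1604.07634.

[5] K. A. Hansen, R. Ibsen-Jensen, A. Neyman. Absorbing games with a clock and two bits of memory. *Games and Economic Behavior* 128, 2021.

[6] K. A. Hansen, R. Ibsen-Jensen, A. Neyman. The Big Match with a clock and a bit of memory. *Mathematics of Operations Research* 48(1), 2023.

[7] K. A. Hansen, R. Ibsen-Jensen, A. Neyman. Stochastic games with limited public memory. 2025. arXiv:2505.02623.

[8] S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Büchi objectives in countable MDPs. ICALP 2019.

[9] S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Strategy complexity of Büchi and transience objectives in concurrent stochastic games. EC 2025. arXiv:2404.15483.

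[10] S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Strategy complexity of reachability in countable stochastic 2-player games. arXiv:2203.12024.

[11] T. M. Liggett, S. A. Lippman. Stochastic games with perfect information and time average payoff. *SIAM Review* 11, 1969.

[12] A. P. Maitra, W. D. Sudderth. *Discrete Gambling and Stochastic Games*. Springer, 1996.

[13] D. A. Martin. The determinacy of Blackwell games. *Journal of Symbolic Logic* 63, 1998.

[14] R. Mayr, E. Munday. Strategy complexity of point payoff, mean payoff and total payoff objectives in countable MDPs. arXiv:2203.07079.

[15] J.-F. Mertens, A. Neyman. Stochastic games. *International Journal of Game Theory* 10, 1981.

[16] R. Morris. Counting large numbers of events in small registers. *Communications of the ACM* 21, 1978.

[17] J. Nelson, H. Yu. Optimal bounds for approximate counting. PODS 2022.

[18] Y. Wang. Tight streaming lower bounds for deterministic approximate counting. Preprint, 2024.
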